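# Sharp thermal bounds on multifractality and the limits of few-body observables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Few-body density correlators bound the Fock-space fractal dimension of a many-body eigenstate from above. It has been conjectured that in chaotic systems these bounds become exact at large size. We determine their tightness for local fermionic Hamiltonians near midspectrum, with the correlators given by the Gibbs state. The entropy of the thermal weight distribution bounds the complexity of almost all eigenstates and is the optimal thermal bound. We prove that, in every orbital basis, the $k$-body bounds converge to it exponentially in $k$, and we find the leading term of the difference exactly. For the disordered $t$–$V$ chain in its thermal natural orbitals, the difference is extensive at every fixed $k$ and every disorder strength. The thermal bound thus gives a strictly smaller fractal dimension than any bound of fixed order, and the thermal form of the conjecture is false. For the clean chain, the one-body bound is already optimal.

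## I. Introduction

Excited states of an isolated many-body system are commonly described in two ways. The eigenstate thermalization hypothesis (ETH) concerns their few-body expectation values, which it equates with thermal averages [1]. Multifractal analysis concerns their weights in a fixed basis. The Shannon entropy $S_1$ of these weights, or complexity, defines a fractal dimension $D_1$. In chaotic systems $D_1$ traces an arc over the spectrum, with its apex at infinite temperature [2].

Vanhala, Järvelin and Ojanen [3] connected the two descriptions. They showed that the occupations $n_a$ of any set of orbitals imply

$$
S_1\le-\sum_a\big[n_a\log n_a+(1-n_a)\log(1-n_a)\big],\tag{1}
$$

and they introduced tighter bounds by maximizing the entropy at given $k$-body density correlators. From numerics on the disordered $t$–$V$ chain they proposed a "hypothesis of the arc". It says that these bounds, whose inputs are thermal by the ETH, exceed $S_1$ only by a constant and therefore give $D_1$ exactly. An inequality of the form (1) also appears in recent work on fermionic non-Gaussianity [4]. To our knowledge, the tightness of the hierarchy has remained open.

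Here we determine it at high temperature, by comparing the hierarchy with the entropy of the thermal weights. That this entropy bounds the mean complexity is elementary. Our main results are a formula for how much it gains over the $k$-body bound in an arbitrary orbital basis, and a proof that the gain is extensive in the model of Ref. [3]. The temperature ranges are independent of the system size, and none of the theorems assumes the ETH.

## II. Upper bounds for the Shannon complexity

### A. Formal setup and statement of results

Consider fermions on a connected graph with $L$ sites and degree at most $\Delta$,

$$
H=\sum_{\langle i,j\rangle}\big(t_{ij}c_i^\dagger c_j+\mathrm{h.c.}+V_{ij}n_in_j\big)+\sum_i\epsilon_in_i ,\tag{2}
$$

with all couplings at most $J$ in modulus. The Gibbs state on Fock space is $\rho=e^{-\beta H}/\operatorname{tr}e^{-\beta H}=\sum_\psi w_\psi|\psi\rangle\langle\psi|$, where $\psi$ runs over any eigenbasis of $H$.

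Fix orthonormal orbitals $\phi_1,\dots,\phi_L$. They may depend on $H$ and $\beta$, and need not be localized. Label their Slater determinants $|\sigma\rangle$ by $\sigma_a=2n_a-1=\pm1$, and write $\sigma^B=\prod_{a\in B}\sigma_a$. The complexity $S_1(\psi)$ is the Shannon entropy of $|\langle\sigma|\psi\rangle|^2$. Dividing any of our entropies by $L\log2$ gives the corresponding dimension $D_1$.

The *thermal bound* is

$$
S_1^{\rm th}=-\sum_\sigma p(\sigma)\log p(\sigma),\qquad p(\sigma)=\langle\sigma|\rho|\sigma\rangle .
$$

The *$k$-body bound* $S_1^{\max,k}$ is the largest entropy of a distribution that has the same averages of $\sigma^B$ as $p$ for all $|B|\le k$. For $k=1$ it is the right side of Eq. (1). For $k=2,3$ it is the bound $S_1^{\max,nn}$ or $S_1^{\max,nnn}$ of Ref. [3], evaluated in the Gibbs state. By concavity of the entropy, and because $p$ satisfies the constraints,

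$$
\sum_\psi w_\psi S_1(\psi)\le S_1^{\rm th}\le S_1^{\max,k}\tag{3}
$$

at every temperature.

Let $\kappa_m(\sigma)$ be the $m$th cumulant of the energy in the state $|\sigma\rangle$, and expand it as $\kappa_m(\sigma)=\sum_B\hat\kappa_m(B)\sigma^B$.

**Theorem 1.** *There is $\beta_*>0$, depending only on $\Delta$ and $J$, such that the following hold for every $L$, every orbital basis and $|\beta|\le\beta_*/2$.*

*(i) For $0<\eta\le1$, the eigenstates with $S_1(\psi)>S_1^{\rm th}+\eta L$ have total Gibbs weight at most $e^{-\eta^2L/2}$.*

*(ii) For $k\ge0$ and $m=\lfloor k/2\rfloor+1$,*

$$
0\le S_1^{\max,k}-S_1^{\rm th}\le L\,(\beta/\beta_*)^{2m},\tag{4}
$$

$$
\Big|S_1^{\max,k}-S_1^{\rm th}-\frac{\beta^{2m}}{2(m!)^2}\sum_{|B|>k}\hat\kappa_m(B)^2\Big|\le2L\,|\beta/\beta_*|^{2m+1}.\tag{5}
$$

The proof is in App. A. Part (i) carries over to any sector of energy and particle number whose Gibbs weight is $e^{-o(L)}$. Since $S_1^{\max,0}=L\log2$, the case $k=0$ of Eq. (5) gives the curvature of the thermal arc at its apex. By Eq. (4), the order $k\ge\log_2L$ reproduces $S_1^{\rm th}$ to within a constant.

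### B. Discussion and comparison to earlier results

The thermal bound is optimal in the following sense, which is a known property of the Scrooge ensemble [5]. Let $\xi$ be a complex Gaussian vector with covariance $\rho$, and give the state $\xi/\|\xi\|$ the weight $\|\xi\|^2$. This ensemble has density matrix $\rho$. Its mean complexity is

$$
-\sum_\sigma\mathbb E|\xi_\sigma|^2\log|\xi_\sigma|^2+\mathbb E\|\xi\|^2\log\|\xi\|^2\ \ge\ S_1^{\rm th}-(1-\gamma_E),
$$

where $\gamma_E$ is Euler's constant. Hence no bound valid for all ensembles with density matrix $\rho$ can improve on $S_1^{\rm th}$ by more than $0.43$.

Maximum-entropy hierarchies are standard in classical statistics [6]. The difficulty here is that $p$ has no evident spatial locality in a general orbital basis. Cluster expansions control $\langle\sigma|e^{-zH}|\sigma\rangle$ for product states [7], whereas a Slater determinant can have correlations at all distances.

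We remove this restriction with Asano contractions [8]. These have recently been applied to fermions, for Lee–Yang theorems [9] and for Gutzwiller-projected states [10]. Passing from a zero-free region to a controlled Taylor expansion follows Barvinok [11].

## III. Results for the $t$–$V$ model

The model studied in Ref. [3] is

$$
H=\sum_{i}\Big[-t(c_i^\dagger c_{i+1}+\mathrm{h.c.})+V(n_i-\tfrac12)(n_{i+1}-\tfrac12)+\epsilon_i(n_i-\tfrac12)\Big],\tag{6}
$$

with independent $\epsilon_i$ uniform in $[-W,W]$. We work in the thermal natural orbitals, the eigenvectors of $\gamma_{ij}=\operatorname{tr}\rho\,c_j^\dagger c_i$. This basis minimizes the bound (1) [3].

### A. Disordered chain

We take open boundaries and real orbitals, and write $\mathbb E$ for the disorder average.

**Theorem 2.** *Let $t\ne0$, $V\ne0$, $W>0$, $k\ge1$ and $m=\lfloor k/2\rfloor+1$. There are $c_k,\beta_k,L_k>0$, depending only on $t,V,W,k$, such that for $0<|\beta|\le\beta_k$ and $L\ge L_k$,*

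$$
\mathbb E\sum_\psi w_\psi D_1(\psi)\ \le\ \mathbb E\,D_1^{\rm th}\ \le\ \mathbb E\,D_1^{\max,k}-c_k\,\beta^{2m}.\tag{7}
$$

The proof is in App. B. By Eq. (4), the power of $\beta$ is sharp. The gain is of order $\beta^2$ over Eq. (1), and of order $\beta^4$ over the two- and three-body bounds.

Theorem 2 covers the chaotic-phase parameters of Ref. [3]. It shows that, in this basis, the bounds computed from eigenstates cannot both take their Gibbs values up to $o(L)$ and stay within $o(L)$ of the complexity. This does not conflict with data at $L\le18$, where a term of order $\beta^4L$ can be smaller than the constant gap due to random fluctuations.

A step of the proof is that the thermal natural orbitals are localized at every $W>0$, whether or not the chain thermalizes. The extended natural orbitals reported for ergodic eigenstates [12] belong to midspectrum, where $\gamma=\frac12$ selects no basis.

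### B. Clean chain

**Theorem 3.** *Let $W=0$, with periodic boundaries, and take plane waves as natural orbitals. For $|\beta|\le\beta_*/2$,*

$$
\lim_{L\to\infty}\big(D_1^{\max,1}-D_1^{\rm th}\big)=0 .
$$

The proof is in App. C. In the clean chain, the formula (1) is thus the optimal thermal bound on $D_1$, for any interaction strength. By Theorem 2, arbitrarily weak disorder destroys this property.

## IV. Summary and outlook

Near midspectrum, few-body density correlators determine the optimal thermal bound on $D_1$ with an error that decays exponentially in their order, in every orbital basis. In the clean $t$–$V$ chain the first order is exact. In the disordered chain no fixed order is exact along the arc, and $D_1^{\rm th}$ strictly improves on each of them.

The results have three limitations. The temperature must be high, and the window in Theorem 2 depends on $k$. The correlators and natural orbitals are those of the grand canonical Gibbs state, and we do not prove that those of a single eigenstate give the same bounds. Finally, we do not show that chaotic eigenstates attain $D_1^{\rm th}$. That equality is the natural corrected form of the hypothesis of the arc.

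## Appendix A: Derivation of the gap formula

In the appendices, $C$ and $c$ denote positive constants independent of $L$ and $\beta$.

### 1. Absence of zeros

For a complex $L\times L$ matrix $G$, let $\omega_G$ be the linear functional defined by Wick's rule with $\omega_G(c_u^\dagger c_v)=G_{vu}$ and no anomalous contractions.

**Lemma 1.** *For each $K\ge1$ there is $\beta_0(K,\Delta,J)>0$ such that $\omega_G(e^{-zH})\ne0$ whenever $|z|\le\beta_0$ and $\|G\|\le K$. The couplings may be complex.*

*Proof.* For a set $T$ of ordered pairs of sites, let $O_T$ be the normal-ordered product of the $c_u^\dagger c_v$ with $(u,v)\in T$. Wick's rule gives

$$
\sum_T\omega_G(O_T)\,x^T=\det(1+xG),\qquad x^T=\prod_{(u,v)\in T}x_{uv}.\tag{A1}
$$

Put $r_{uv}=(4K)^{-1}(2\Delta)^{-d(u,v)}$, where $d$ is the graph distance. If $|x_{uv}|\le r_{uv}$, all absolute row and column sums of $x$ are at most $1/(2K)$. So (A1) has no zero there.

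Expand $e^{-zH}$ in words whose letters are the monomials of Eq. (2). Even operators on disjoint sets commute. Hence $e^{-zH}$ is a sum, over families of disjoint sets $X$, of products of operators $K_X$. Here $K_X$ collects the connected words with support $X$, a word of length $n$ carrying the factor $(-z)^n/n!$.

Up to a sign, a nonzero word reduces on each site $u$ to $c_u$, $c_u^\dagger$, $n_u$ or $1-n_u$. Its hops contain edge-disjoint paths that pair the sites carrying $c_u$ with those carrying $c_u^\dagger$. A word of length $n$ is therefore a sum of at most $2^{|X|}$ terms $\pm O_T$, with

$$
T\subset X\times X,\qquad|T|\le|X|\le2n,\qquad\sum_{(u,v)\in T}d(u,v)\le n .
$$

This gives a representation $e^{-zH}=\sum_Ta_TO_T$. Replacing each $O_T$ by the monomial $y^T$ turns $K_X$ into a number $k_X$, and

$$
\Xi=\sum_Ta_Ty^T=\sum_{\text{disjoint families}}\ \prod_Xk_X .\tag{A2}
$$

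Let $|y_{uv}|\le1/r_{uv}$. A word of length $n$ contributes at most $(C|z|)^n/n!$ to $k_X$, and at most $n!\,C^n$ connected words of that length contain a given site. Thus $\sum_{X\ni i}2^{|X|}|k_X|\le1$ for small $|z|$.

We now use the usual polymer induction [13]. Let $\Xi_Y$ be the sum (A2) restricted to subsets of $Y$. The identity $\Xi_Y=\Xi_{Y\setminus i}+\sum_{i\in X\subset Y}k_X\Xi_{Y\setminus X}$ gives inductively $|\Xi_Y|\ge\frac12|\Xi_{Y\setminus i}|>0$. So (A2) has no zero either.

Rescale the variables of (A1) and (A2) to unit discs, and multiply the two polynomials. If $b_0+b_1x+b_2y+b_3xy$ has no zero in the closed unit bidisc, setting $x=y$ shows that $|b_3|<|b_0|$. Hence $b_0+b_3\ne0$. Applying this Asano contraction to each pair $(x_{uv},y_{uv})$ in turn yields $\sum_Ta_T\,\omega_G(O_T)\ne0$. ∎

### 2. Complex averages

For $f$ analytic near the closed polydisc $\mathbb D_r=\{s:|s_a|\le r\text{ for all }a\}$, let $\|f\|_r$ be its supremum there. Put $\|\nabla f\|_r=\max_a\|\partial_af\|_r$.

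**Lemma 2.** *Let $\mathcal L=\mathcal L_1\cdots\mathcal L_L$, where the linear functional $\mathcal L_a$ acts termwise on power series in $s_a$, with $\mathcal L_a1=1$ and $|\mathcal L_as_a^n|\le(r/5)^n$. If $\|\nabla f\|_r\le1/(2r)$, then $\mathcal Le^f\ne0$, and $|\mathcal L(ge^f)|\le\|g\|_r\,|\mathcal Le^f|$ for every $g$.*

*Proof.* Rescale to $r=1$ and consider first one variable, with $f(0)=0$. The Taylor coefficients of $e^f-1$ are at most $e^{1/2}-1<1$ in modulus. Hence $|\mathcal Le^f|\ge\frac34$, and the numbers $\mu_n=\mathcal L(s^ne^f)/\mathcal Le^f$ obey $|\mu_n|\le\frac53\,5^{-n}$.

The function $1+2\operatorname{Re}\sum_{n\ge1}\mu_ne^{-in\theta}$ is therefore a probability density on the unit circle, with moments $\mu_n$. The ratio $\mathcal L(ge^f)/\mathcal Le^f$ is the average of $g$ in this density, which proves the claim.

For several variables, put $f_1=\log\mathcal L_1e^f$ and $g_1=\mathcal L_1(ge^f)/\mathcal L_1e^f$. The one-variable case, applied to $g$ and to each $\partial_af$, gives $\|g_1\|\le\|g\|$ and $\|\nabla f_1\|\le\|\nabla f\|$. Induction completes the proof. ∎

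We use two instances of the lemma.

* Let $\langle\cdot\rangle_0$ be the uniform average on $\{\pm1\}^L$, and $\langle g\rangle_f=\langle ge^f\rangle_0/\langle e^f\rangle_0$. Taking $r=5$ gives
$$
|\langle g\rangle_f-g(0)|\le5L\|\nabla g\|_5\qquad\text{if }\|\nabla f\|_5\le\tfrac1{10}.\tag{A3}
$$
* Let $\mathcal M$ delete every monomial that contains a square. Evaluating $\mathcal Mg$ at a point of $\mathbb D_{20}$ is a functional as in Lemma 2, with $r=100$. So $\|\mathcal Mg\|_{20}\le\|g\|_{100}$, and $\mathcal Me^f$ has no zero in $\mathbb D_{20}$ if $\|\nabla f\|_{100}\le\frac1{200}$.

We also note that if $\Phi$ is affine in each variable and has no zero in $\mathbb D_{r'}$, then $\|\nabla\log\Phi\|_r\le1/(r'-r)$ for $r<r'$.

### 3. Proof of Theorem 1

Set

$$
\Phi(z,s)=\omega_{G(s)}(e^{-zH}),\qquad G(s)=\sum_a\tfrac{1+s_a}2|\phi_a\rangle\langle\phi_a| .
$$

This function is affine in each $s_a$ and equals $\langle\sigma|e^{-zH}|\sigma\rangle$ at $s=\sigma$. By Lemma 1 with $K=251$, it has no zero for $|z|\le\beta_0$ and $s\in\mathbb D_{501}$. Thus $F=\log\Phi=\sum_{j\ge1}z^jF_j(s)$ is analytic, and

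$$
\|\nabla F\|_{100}\le\tfrac1{400},\qquad\|\nabla F_j\|_{100}\le\tfrac1{400}\beta_0^{-j}.\tag{A4}
$$

The polynomial $F_j$ has degree at most $2j$, and $F_j(\sigma)=(-1)^j\kappa_j(\sigma)/j!$. At $z=\beta$ the average in $p$ is $\langle\cdot\rangle_F$. We take $\beta_*=\beta_0/25$.

*Part (i).* Gibbs' inequality gives $S_1(\psi)\le-\sum_\sigma|\langle\sigma|\psi\rangle|^2\log p(\sigma)$. By Jensen's inequality, for $\lambda\ge0$,

$$
\log\sum_\psi w_\psi e^{\lambda(S_1(\psi)-S_1^{\rm th})}\le\log\big\langle e^{-\lambda(F-\langle F\rangle_F)}\big\rangle_F=\int_0^\lambda\big[\langle F\rangle_F-\langle F\rangle_{(1-\lambda')F}\big]d\lambda' .
$$

By (A3), the right side is analytic and bounded by $L/40$ on the complex disc $|\lambda|\le1$. It has a double zero at the origin, so it is at most $\lambda^2L/40$. Markov's inequality with $\lambda=\eta$ proves (i).

*Part (ii).* Let $g$ be the part of $\mathcal MF_m$ of degree greater than $k$. A monomial of $F_m$ that contains a square reduces on the cube to degree at most $2m-2\le k$. Therefore

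$$
g(\sigma)=\frac{(-1)^m}{m!}\sum_{|B|>k}\hat\kappa_m(B)\sigma^B .
$$

The polynomial $\partial_a\mathcal MF_m=\mathcal M(\partial_aF_m|_{s_a=0})$ is bounded by $\beta_0^{-m}/400$ on $\mathbb D_{20}$, and so is each of its homogeneous components. At most two of these components, of degree below $2m$, make up $\partial_ag$. Hence $\|\nabla g\|_{100}\le\beta_*^{-m}/400$.

We enclose the gap between two analytic functions $\mathcal G_\pm(z)$ on $|z|\le\beta_*$. Below, $O(z^n)$ only identifies Taylor coefficients at fixed $L$.

For the upper estimate, let $P=\sum_{j\le m}z^jF_j-z^mg$. It has degree at most $k$ on the cube, and $\|\nabla P\|_5\le\frac1{200}$. At $z=\beta$, Gibbs' inequality gives $S_1^{\max,k}\le\log\sum_\sigma e^P-\langle P\rangle_F$. So the gap is at most

$$
\mathcal G_+=\int_0^1\big[\langle F-P\rangle_F-\langle F-P\rangle_{F+\lambda(P-F)}\big]d\lambda .
$$

By (A3), $|\mathcal G_+|\le L$. Since $F-P=z^mg+O(z^{m+1})$ and $\langle g\rangle_0=0$, we have $\mathcal G_+=\frac12z^{2m}\langle g^2\rangle_0+O(z^{2m+1})$.

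For the lower estimate, let $\Phi'=\mathcal M(\Phi e^{-z^mg})$. It has no zero in $\mathbb D_{20}$, so $F'=\log\Phi'$ obeys $\|\nabla F'\|_5\le\frac1{15}$. Every monomial of $g$ has degree above $k$, so $\Phi'$ and $\Phi$ have the same coefficients up to degree $k$.

At $z=\beta$, $\Phi'$ is real and nonzero on $[-1,1]^L$ and positive at the origin, hence positive on the cube. The distribution proportional to $\Phi'$ thus satisfies the $k$-body constraints, and the gap is at least

$$
\mathcal G_-=\mathcal S[F']-\mathcal S[F],\qquad\mathcal S[f]=\log\langle e^f\rangle_0-\langle f\rangle_f=\int_0^1\big[\langle f\rangle_{\lambda f}-\langle f\rangle_f\big]d\lambda .
$$

Again (A3) gives $|\mathcal G_-|\le L$. With the densities $\varrho=\Phi/\Phi(z,0)$ and $\varrho'=\Phi'/\Phi(z,0)$,

$$
\mathcal G_-=-\langle(\varrho'-\varrho)F\rangle_0-\langle\varrho'\log(\varrho'/\varrho)\rangle_0 .
$$

Here $\varrho'-\varrho=-z^mg+O(z^{m+1})$. This difference is orthogonal to all polynomials of degree at most $k$, and in particular to $F_1,\dots,F_{m-1}$. To leading order the two terms are therefore $z^{2m}\langle g^2\rangle_0$ and $-\frac12z^{2m}\langle g^2\rangle_0$.

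Both $\mathcal G_\pm$ are bounded by $L$ on $|z|\le\beta_*$, and both begin with $\frac12z^{2m}\langle g^2\rangle_0$. The Schwarz lemma gives Eq. (4), and Cauchy's estimates for the remaining coefficients give Eq. (5). ∎

## Appendix B: Natural orbitals of the disordered chain

### 1. Locality of the one-particle density matrix

For an interval $I$, let $\gamma^I$ be the thermal one-particle density matrix of the chain restricted to $I$. Put $A_I=(2-4\gamma^I)/\beta$, which depends only on the disorder in $I$. The natural orbitals are the eigenvectors of $A=A_{[1,L]}$, whose eigenvalues we call $E_a$. Let $h_I$ be the Anderson matrix with hopping $-t$ and potential $\epsilon_i$.

For $G=\frac12+\lambda|j\rangle\langle i|$ one has $\omega_G(O)=2^{-L}\operatorname{tr}O[1+4\lambda(c_j^\dagger c_i-\frac12\delta_{ij})]$. Lemma 1 with $|\lambda|\le1$ then shows that $\gamma^I_{ij}$ is analytic in $\beta$ and bounded by 1 on a fixed disc. Its expansion begins with $\gamma^I=\frac12-\frac\beta4h_I$.

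The coefficient of $\beta^n$ is a polynomial of degree $n$ in the couplings. The Gibbs state factorizes when a bond is switched off. So the bonds in any contributing monomial form an interval that contains $i$ and $j$. For small $|\beta|$, Cauchy's estimates now give three facts.

First, terms of order $n<|i-j|$ vanish, so

$$
|(A_I-h_I)_{ij}|\le C|\beta|e^{-|i-j|}.\tag{B1}
$$

Second, cut $I$ into $I_1$ and $I_2$ at the bond $(y,y+1)$. This changes only terms of order $n\ge\max(1,|i-y|,|j-y|)$, so the entries change by at most $Ce^{-2|i-y|-2|j-y|}$. With $\Lambda_y=\operatorname{diag}(e^{-|i-y|})$, this means

$$
A_I=A_{I_1}\oplus A_{I_2}+\Lambda_y\Gamma\Lambda_y,\qquad\|\Gamma\|\le C.\tag{B2}
$$

Third, (B1) also holds after a complex shift of all $\epsilon_i$ by $\xi$, with $|\xi|\le1$. Hence $\partial_\xi A_I=1+O(\beta)\ge\frac12$, which yields a Wegner estimate [14] as follows. On each line in the direction $(1,\dots,1)$, the values of $\xi$ for which some eigenvalue is within $\eta$ of $E$ have measure at most $4\eta|I|$. Integrating over the $|I|$ faces through which such lines enter the cube $[-W,W]^{|I|}$ gives

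$$
\mathbb P\big(\operatorname{dist}(E,\operatorname{spec}A_I)\le\eta\big)\le2|I|^2\eta/W.\tag{B3}
$$

The same estimate holds for $h_I$.

### 2. Localization

Define $\mathcal C(i,j)=\sum_a|\phi_a(i)\phi_a(j)|\le1$. We use the Kunz–Souillard theorem [15]: for $t\neq0$ and $W>0$, the same quantity for the eigenvectors of $h_I$ has mean at most $Ce^{-c|i-j|}$, uniformly in $I$.

**Lemma 3.** *For each $\alpha>0$ there is $C$ such that $\mathbb E\,\mathcal C(i,j)\le C(1+|i-j|)^{-\alpha}$ for all $L$ and all sufficiently small $|\beta|\neq0$, uniformly in $L$.*

*Proof.* We use a multiscale induction [16], and then pass from one energy to all energies as in Ref. [17].

*Fixed energy.* For $I=[u,v]$ put

$$
R_I=(A_I-E)^{-1},\qquad\theta_I=\min\big(1,\|\Lambda_uR_I\Lambda_v\|+e^{-|I|}\big).
$$

Cut $I$ as in (B2), and let $R_0=R_{I_1}\oplus R_{I_2}$. Suppose that $R_I$ and $R_0$ have norm at most $M\ge1$. Inspecting the two blocks of $R_0$ gives

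$$
\|\Lambda_uR_0\Lambda_y\|\le M\theta_{I_1},\qquad\|\Lambda_yR_0\Lambda_v\|\le M\theta_{I_2},\qquad\|\Lambda_uR_0\Lambda_v\|\le M\theta_{I_1}\theta_{I_2}.
$$

Write $\Gamma'=\Lambda_y\Gamma\Lambda_y$. The identities $R_I=R_0-R_I\Gamma'R_0=R_0-R_0\Gamma'R_0+R_0\Gamma'R_I\Gamma'R_0$ imply

$$
\|\Lambda_yR_I\Lambda_v\|\le CM^2\theta_{I_2},\qquad\theta_I\le CM^3\theta_{I_1}\theta_{I_2}.\tag{B4}
$$

Let $\Theta_n=\sup_E\mathbb E\,\theta_I^{1/6}$ for $|I|=n$. Independence and (B3) give

$$
\Theta_n\le CM^{1/2}\,\Theta_{\lfloor n/2\rfloor}\Theta_{\lceil n/2\rceil}+Cn^2/M .
$$

Fix $\mu\ge5$ and take $M=n^{\mu+3}$. If the bound $\Theta_l\le l^{-\mu}$ holds for both halves, then $\Theta_n\le Cn^{-\mu-1}\le n^{-\mu}$ for large $n$.

To start the induction, compare $R_I$ with $(h_I-E)^{-1}$ on the event that the latter has norm at most $M$. For $|\beta|\le c/M$, Eq. (B1) and the Kunz–Souillard bound give

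$$
\Theta_n\le(CMe^{-cn}+C|\beta|M^2)^{1/6}+Cn^2/M .
$$

Choose first $n_0$ large and then $|\beta|$ small. The right side is then at most $n^{-\mu}$ for $n_0\le n\le2n_0$. Hence $\Theta_n\le n^{-\mu}$ for all $n\ge n_0$.

*All energies.* Let $n=|i-j|$ be large. Let $I$ and $I'$ consist of the sites within distance $\lfloor n/3\rfloor$ of $i$ and $j$. Put $f_I(E)=\max_y\|\Lambda_iR_I\Lambda_y\|$, where $y$ labels the one or two cuts that separate $I$ from the rest of the chain. By (B2), an eigenvector with $E_a\notin\operatorname{spec}A_I$ obeys

$$
|\phi_a(i)|\le Cf_I(E_a)\sum_y\|\Lambda_y\phi_a\|.\tag{B5}
$$

Set $\alpha'=4\alpha+6$. Apply the first inequality of (B4), or its mirror image, with the cut next to $i$, with $M=n^{\alpha'+2}$ and with $\mu=2\alpha'+5$. Markov's inequality gives $\mathbb P(f_I(E)>n^{-\alpha'})\le Cn^{-\alpha'}$ at each $E$.

Put $\eta=n^{-\alpha-3}$, and cover the bounded range of the spectrum by a grid of spacing $\eta^2n^{-\alpha}$. Outside an event of probability $Cn^{-\alpha}$, two statements hold:

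* $f_I$ and $f_{I'}$ are at most $n^{-\alpha}$ on the grid, by a union bound;
* the spectra of $A_I$ and $A_{I'}$ are at least $2\eta$ apart, by independence and (B3).

Each $E_a$ is then at distance at least $\eta$ from one of the two spectra, say that of $A_I$. Comparing with the nearest grid point gives $f_I(E_a)\le3n^{-\alpha}$. So (B5), or its analogue at $j$, has a prefactor $Cn^{-\alpha}$. Since $\sum_a\|\Lambda_y\phi_a\|^2\le C$, the Cauchy–Schwarz inequality gives $\mathcal C(i,j)\le Cn^{-\alpha}$. On the exceptional event we use $\mathcal C\le1$. ∎

### 3. Proof of Theorem 2

We have $2m>k$. By Eqs. (3) and (5), it suffices to show that

$$
\mathbb E\sum_{|B|=2m}\hat\kappa_m(B)^2\ge cL\tag{B6}
$$

for small $|\beta|$ and large $L$.

*The top coefficient.* For bonds $\mathbf i=(i_1,\dots,i_j)$, write $(y_1,\dots,y_{2j})=(i_1,i_1+1,\dots,i_j,i_j+1)$ and

$$
\mathcal Z(G)=\sum_{j\ge0}\frac1{j!}\sum_{\mathbf i}\det\big[G_{y_ry_{r'}}\big]_{r,r'\le2j}.
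$$

This is a sum of principal minors over sets of disjoint bonds. The part of $\omega_G(H^j)/j!$ of degree $2j$ in $G$ is $V^j$ times the $j$th term.

Taking the logarithm retains the connected permutations $\pi$, those that link all the pairs $\{1,2\},\{3,4\},\dots$ into one cluster. Thus $\hat\kappa_m(B)=(V/4)^mU(B)$ for $|B|=2m$, where $U(B)/m!$ is the coefficient of $s^B$ in $\log\mathcal Z(\sum_as_a|\phi_a\rangle\langle\phi_a|)$. Explicitly,

$$
U(B)=\sum_{\mathbf a,\mathbf i,\pi}\Omega,\qquad\Omega=\operatorname{sgn}\pi\prod_{r=1}^{2m}\phi_{a_r}(y_r)\,\phi_{a_r}(y_{\pi(r)}),
$$

with $\mathbf a$ running over the orderings of $B$ and $\pi$ over connected permutations.

*A local sum rule.* Define

$$
\chi(\mathbf a)=\prod_{r<r'}(E_{a_r}-E_{a_{r'}})^2\prod_rE_{a_r}^{4m^2},\qquad x_i=\sum_{\mathbf a}\ \sum_{\mathbf i:\,i_1=i}\ \sum_\pi\Omega\,\chi(\mathbf a),
$$

where $\mathbf a$ now runs over all $2m$-tuples. The weight $\chi$ is symmetric and vanishes when an orbital is repeated. Hence $\sum_ix_i=\sum_BU(B)\chi(B)$.

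Expanding $\chi$ in monomials expresses $x_i$ through connected products of matrix elements of powers of $A$. By (B1), $|x_i-x_i^0|\le C|\beta|$, where $x_i^0$ is the same expression with $h$ in place of $A$. It is a polynomial in the potentials within a fixed distance of $i$. Away from the ends of the chain, the $x_i^0$ are translates of one another.

*The polynomial $\sum_ix_i^0$ depends on the bulk potentials.* To see this we may substitute any real values. In a long fixed chain, set the potential to $\lambda(1,2,2,3,3,\dots,m,m,m+1)$ on $2m$ central sites and to zero elsewhere.

As $\lambda\to\infty$, a set $B_0$ of $2m$ eigenvalues grows linearly, with separations at least $|t|$, while the others stay bounded. So $\chi(B_0)\ge c\lambda^{8m^3}$, and every other $\chi(B)$ is $O(\lambda^{8m^3-2m})$. The orbitals of $B_0$ tend to the site orbitals at the two ends of the window and the even and odd orbitals of the $m-1$ dimers between them.

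We compute $U(B_0)$ in this limit. Give the end orbitals the variables $s,s'$, and those of dimer $l$ the variables $s_l^\pm$. Put $g_l=(s_l^++s_l^-)/2$ and $d_l=s_l^+s_l^-$. Summing over whether each bond between neighbouring blocks is used gives

$$
\mathcal Z=(1,\ s)\,N\binom1{s'},\qquad N=\prod_{l=1}^{m-1}\begin{pmatrix}1+d_l&g_l\\g_l&d_l\end{pmatrix}.
$$

The coefficient of $ss'$ in $\log\mathcal Z$ is $\det N/N_{11}^2$. Its lowest-degree part is $\prod_l[-\frac14(s_l^+-s_l^-)^2]$. Therefore $U(B_0)\to m!\,2^{1-m}\ne0$, and $\sum_ix_i^0$ diverges with $\lambda$, which proves the claim.

*Fluctuations.* Expand $\sum_ix_i^0$ in products of Legendre polynomials of the $\epsilon_j/W$. By the claim, some nonconstant basis element in the bulk has a nonzero coefficient. For an interval $I$ of length $\ell$, the sum $X_I^0=\sum_{i\in I}x_i^0$ contains at least $\ell-C$ translates of that element, all with the same coefficient.

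So $\operatorname{Var}X_I^0\ge c\ell$ for large $\ell$. The $x_i^0$ are bounded and finitely dependent, so the fourth central moment of $X_I^0$ is at most $C\ell^2$. Hölder's inequality gives

$$
\mathbb E|X_I^0|\ge\tfrac12\mathbb E|X_I^0-\mathbb EX_I^0|\ge c\sqrt\ell .\tag{B7}
$$

*Assigning orbitals to sites.* The matrix $\phi_a(j)^2$ is doubly stochastic. By Birkhoff's theorem there is a random bijection $\zeta$ from orbitals to sites with $\mathbb P(\zeta_a=j)=\phi_a(j)^2$. We include it in $\mathbb E$, and put

$$
Y_I=\sum_{B:\,\zeta(B)\subset I}U(B)\chi(B).
$$

A term $(\mathbf a,\mathbf i,\pi)$ contributes to $Y_I-\sum_{i\in I}x_i$ only if, for some $r$, exactly one of $i_1$ and $\zeta_{a_r}$ lies in $I$.

Fix $\mathbf i$, $\pi$, $r$ and a site $j$. The sum $\sum_{\mathbf a}|\Omega|\,\phi_{a_r}(j)^2$ is bounded by $\mathcal C(y_r,j)$ and by each $\mathcal C(y_{r'},y_{\pi(r')})$. Let $n$ be the diameter of $\{y_1,\dots,y_{2m},j\}$. Since $\pi$ is connected, one of these $2m+1$ links has length at least $(n-m)/(2m+1)$.

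Lemma 3 with $\alpha=m+2$ therefore bounds the mean of the sum by $C(1+n)^{-m-2}$. Summing over $i_2,\dots,i_m$ leaves $C(1+|i_1-j|)^{-3}$. The sum of this over pairs $(i_1,j)$ separated by the boundary of $I$ is bounded uniformly in $\ell$. Since $\chi$ is bounded, (B7) gives

$$
\mathbb E|Y_I|\ge c\sqrt\ell-C|\beta|\ell-C .
$$

Fix $\ell$ large and then take $|\beta|$ small, so that the right side is at least 1. The sum $Y_I$ has at most $\ell^{2m}$ terms, so the Cauchy–Schwarz inequality gives $\mathbb E\sum_{\zeta(B)\subset I}U(B)^2\ge c\,\ell^{-2m}$. Adding this over $\lfloor L/\ell\rfloor$ disjoint intervals proves (B6). ∎

## Appendix C: Plane-wave orbitals

We prove Theorem 3, using the notation of App. A at $z=\beta$. Given all other occupations, $\sigma_a$ has a distribution proportional to $e^{b_a\sigma_a}$, where $b_a=\frac12\int_{-1}^1\partial_aF\,ds_a$.

The relative entropy between two such distributions, with fields $b$ and $b'$, is at most $(b-b')^2/2$. The chain rule for the entropy therefore gives

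$$
S_1^{\max,1}-S_1^{\rm th}\le\sum_aI(\sigma_a;\text{all other }\sigma)\le\tfrac12\sum_a\operatorname{Var}_pb_a ,\tag{C1}
$$

where $I$ is the mutual information. Write $b_a=\sum_j\beta^jb_{a,j}$. By (A4), $|b_{a,j}|\le\beta_0^{-j}$ on the cube.

By Wick's theorem, $F_j$ is a finite sum of connected diagrams in which a line of momentum $a$ carries the factor $(1\pm s_a)/2$. A diagram with $j'$ quartic vertices has bounded vertex functions, a prefactor $L^{-j'}$ and $j'+1$ free momenta. The derivative $\partial_a\partial_{a'}$ with $a\ne a'$ selects two lines and fixes their momenta.

Suppose that deleting these two lines disconnects the diagram. Particle conservation forces them to cross the cut in opposite directions, and momentum conservation then forces $a=a'$. So this case does not contribute. Otherwise some spanning tree avoids both lines, and $j'-1$ free momenta remain. Hence $\|\nabla b_{a,j}\|_5\le C_j/L$.

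By (A3), the function $\lambda\mapsto\langle b_{a,j}\rangle_{F+\lambda b_{a,j}}-b_{a,j}(0)$ is analytic and bounded by $5C_j$ for $|\lambda|\le L/(20C_j)$. Its derivative at zero is $\operatorname{Var}_pb_{a,j}$, which is thus at most $100\,C_j^2/L$. It follows that

$$
\max_a\sqrt{\operatorname{Var}_pb_a}\le\sum_{j\ge1}|\beta|^j\min\big(\beta_0^{-j},\,10\,C_jL^{-1/2}\big).
$$

The right side tends to zero by dominated convergence, so (C1) is $o(L)$. ∎
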